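\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ss}{{\mathcal S}^{\sharp}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newtheorem{lem}{Lemma}

\begin{document}
\title[The twisted conductor in degree $2$]{A direct proof of the twisted conductor formula \\ for $L$-functions of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\small Kaczorowski and Perelli have determined, under suitable hypotheses, the conductor of a character twist of a degree 2 function in the extended Selberg class. We give a short self-contained proof of their theorem. It uses no nonlinear twists, and it finds the degree and the internal shift of the twist together with the conductor, instead of requiring them in advance.}

\section{Introduction}

Suppose that an $L$-function and its twists by Dirichlet characters lie in the extended Selberg class $\Ss$, with no relation assumed between their functional equations. In degree 2, Kaczorowski and Perelli \cite{KP-I},\cite{KP-II} showed that the main invariants of the twists are nevertheless the expected ones. With the notation of Section 2, the result is as follows.

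\medskip
{\bf Theorem.} {\sl Let $F\in\Ss$ have $d_F=2$ and $q_F\in\NN$, and let $D\geq1$ be a square-free integer such that $q_F\mid D-1$. Assume that $F$ is saturated $(\bmod\,D)$, that it splits polynomially of degree $2$ at each prime factor of $D$, and that $F^{\chi^*}\in\Ss$ for all $\chi\,(\bmod\,D)$. Then, for all such $\chi$,}
\[
d_{F^{\chi^*}}=2,\qquad \theta_{F^{\chi^*}}=\theta_F,\qquad q_{F^{\chi^*}}=q_Ff_\chi^2.
\]

\medskip
The third equality is the main theorem of \cite{KP-II}. Its proof there, the only one known to us, rests on the polar structure of the standard twist \cite{KP05}, on a transformation formula for nonlinear twists \cite{KP17}, and on the first two equalities. These come from \cite{KP-I}, which in turn needs the general transformation formula of \cite{KP16} and the classification of $\Ss$ in degrees less than 2 \cite{KP99},\cite{KP11}.

\smallskip
We use none of these results. They are replaced by one approximate modular relation (Lemma \ref{lem:1}), which follows from a Mellin integral and two terms of Stirling's formula. A mean value along a curve then detects degree, shift and conductor at the same time. As a consequence, the four comparisons of coefficients in \cite{KP-I},\cite{KP-II} (for the degree, the shift, and each of two inequalities for the conductor) become one. There is also no need to make $F$ entire or to normalize it.

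\smallskip
The arithmetic ideas are those of \cite{KP-I},\cite{KP-II}: expanding the additive twist at $1/D$ in character twists, using $q_F\mid D-1$ to move $1/D$ to an integer, and combining an extremal choice with saturation and the non-vanishing of Gauss sums. The Fourier series we use goes back to Hecke \cite{He}, and was applied to the Selberg class by Conrey and Ghosh \cite{CG} and in \cite{KP22}. Lemma \ref{lem:1} is a variant, in the upper half-plane, of the formulae for linear twists in \cite{KP02},\cite{KP15}, from which we take the reduction to single $\Gamma$-functions. Our contribution is to show that this crude variant carries all the analysis. For simplifications in a similar spirit in degrees less than 2, see Soundararajan \cite{So} and Balasubramanian and Raghunathan \cite{BR}.

\section{Notation}

We put $s=\sigma+it$, $e(z)=e^{2\pi iz}$ and $\overline{G}(s)=\overline{G(\overline{s})}$. Complex powers take their principal values. An arithmetic function is understood to vanish outside $\NN$.

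\smallskip
A non-zero Dirichlet series $G(s)=\sum a_G(n)n^{-s}$ lies in $\Ss$ if it converges absolutely for $\sigma>1$, some $(s-1)^mG(s)$ is entire of finite order, and
\[
\gamma(s)G(s)=\omega\,\overline{\gamma}(1-s)\overline{G}(1-s),\qquad \gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
\]
with $r\geq0$, $Q,\lambda_j>0$, $\Re\mu_j\geq0$ and $|\omega|=1$. By the Phragm\'en--Lindel\"of principle, $G$ grows polynomially in vertical strips. Its degree, conductor and internal shift are
\[
d_G=2\sum_{j}\lambda_j,\qquad q_G=(2\pi)^{d_G}Q^2\prod_{j}\lambda_j^{2\lambda_j},\qquad \theta_G=\Im\sum_{j}\mu_j .
\]
For $d_G=2$ these agree with the definitions in both \cite{KP-I} and \cite{KP-II}.

\smallskip
Write $a(n)=a_F(n)$ and $F^\chi(s)=\sum a(n)\chi(n)n^{-s}$. A character $\chi\,(\bmod\,D)$ is induced by the primitive character $\chi^*\,(\bmod\,f_\chi)$, and $\chi_0$ is the principal character, so that $F^{\chi_0^*}=F$. Polynomial splitting of degree 2 at $p$ means that
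\[
\sum_{p\nmid n}\frac{a(n)}{n^s}=E_p(p^{-s})F(s),
\]
where $E_p$ is a polynomial of degree exactly 2 with $E_p(0)=1$. Saturation $(\bmod\,D)$ means that, for each $M\in\NN$, every reduced class $(\bmod\,D)$ contains some $\nu\in\NN$ with $(\nu,M)=1$ and $a(\nu)\neq0$. For $F$ and $D$ as in the Theorem we set
\[
H(s)=\sum_{n=1}^\infty\frac{a(n)e(n/D)}{n^s},\qquad \ell=\frac{D-1}{q_F},\qquad m_\chi=\Big(\frac{D}{f_\chi}\Big)^2 .
\]
Thus $\ell$ is an integer coprime to $D$.

\smallskip
Fix an integer $\kappa\geq2$, not less than any of the finitely many degrees under consideration. For a Dirichlet series $G$ converging absolutely for $\sigma>1$ let
\[
\Phi_G(z)=z^{\kappa+1}\sum_{n=1}^\infty a_G(n)n^\kappa e(nz),\qquad 0<|z|\leq2,\quad 0<\delta:=\arg z\leq\frac{\pi}{2}.
\]
If $G\in\Ss$ and $d_G\geq2$ we also put
\[
h_G=d_G-1,\qquad \rho_G=\kappa+1-\frac{d_G}{2}-2i\theta_G,\qquad V_G(w)=w^{\rho_G/h_G}\,e\big(-h_Gw^{1/h_G}\big).
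\]
All estimates are uniform in $z$, and $\ep>0$ is fixed and arbitrarily small.

\smallskip
We need two classical formulae. The first is Mellin's integral
\begin{equation}
\label{mellin}
e^{-w}=\frac1{2\pi i}\int_{(\sigma)}\Gamma(s)w^{-s}\,ds\qquad(\sigma>0,\ \Re w>0).
\end{equation}
The second is Stirling's formula: for fixed $\alpha\in\CC$ and real $\lambda\neq0$, as $t\to+\infty$,
\begin{equation}
\label{stirling}
\Gamma(\alpha+i\lambda t)=c\,t^{\alpha-1/2}e^{-\pi|\lambda|t/2}\Big(\frac{|\lambda|t}{e}\Big)^{i\lambda t}\Big(1+\frac{c'}{t}+O(t^{-2})\Big).
\end{equation}
Here and below, $c\neq0$ and $c'$ are constants which may change from one formula to the next.

\section{Lemmas}

\begin{lem}
\label{lem:1}
Let $G\in\Ss$.

{\rm (i)} If $\eta>\max(0,d_G-1)$ is fixed and $|z|\ll\delta^\eta$, then $\Phi_G(z)\ll|z|^{-\ep}$.

{\rm (ii)} If $d_G\geq2$ and $A=\frac54h_G+\Re\rho_G-1$, then there is a constant $c_G\neq0$ such that
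\[
\Phi_G(z)=c_G\sum_{n=1}^\infty\overline{a_G(n)}\,V_G\Big(\frac{n}{q_Gz}\Big)+O\big(|z|^{5/4}\delta^{-A}+|z|^{-\ep}\big).
\]
\end{lem}

\begin{proof}
We drop the suffix $G$ from $d,q,\theta,h,\rho$. By \eqref{mellin},
\[
\Phi_G(z)=\frac1{2\pi i}\int_{(-1)}G(1-s)\Gamma(\kappa+1-s)(-2\pi i)^{s-\kappa-1}z^s\,ds .
\]
The integrand decays exponentially in vertical strips, so we may move the path to a fixed non-integral abscissa $\sigma>1$. The residue at $s=0$ is a polynomial in $\log z$, and the other residues are multiples of positive powers of $z$. Hence the functional equation gives $\Phi_G(z)=I(K)+O(|z|^{-\ep})$, where
\begin{align*}
I(K)&=\frac1{2\pi i}\int_{(\sigma)}\overline{G}(s)K(s)(qz)^s\,ds,\\
K(s)&=\omega q^{-s}\frac{\overline{\gamma}(s)}{\gamma(1-s)}\,\Gamma(\kappa+1-s)(-2\pi i)^{s-\kappa-1}.
\end{align*}
Apply \eqref{stirling} as $t\to+\infty$. The quotient of the $\gamma$-factors contributes the main term $t^{d(\sigma-1/2)-2i\theta}q^{it}(t/2\pi e)^{idt}$, and the last two factors contribute $t^{\kappa+1/2-\sigma}(t/2\pi e)^{-it}$. Thus for $t\geq1$
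\begin{equation}
\label{K}
K(\sigma+it)=c\,t^{(d-1)(\sigma-1/2)+\kappa-2i\theta}\Big(\frac{t}{2\pi e}\Big)^{i(d-1)t}\Big(1+\frac{c'}{t}+O(t^{-2})\Big).
\end{equation}
As $t\to-\infty$, $K$ decays like $e^{-\pi|t|}$ up to a power of $|t|$, so $K\ll e^{-3|t|}$ for $t\leq1$. Now $\overline{G}(s)\ll1$ and $|z^s|=|z|^\sigma e^{-\delta t}$ on the path. Therefore any kernel $J$ which is $O(e^{-3|t|})$ for $t\leq1$ and $O(t^{B-1})$ for $t\geq1$, with $B>0$, satisfies
\begin{equation}
\label{trivial}
I(J)\ll|z|^\sigma\delta^{-B}.
\end{equation}

(i) Use \eqref{trivial} with $J=K$ and $B=\sigma\max(0,d-1)+\kappa+1$. This gives $I(K)\ll\delta^{\eta\sigma-B}\ll1$ if $\sigma$ is large enough.

(ii) Take $\sigma=5/4$, so that $A=h\sigma+\Re\rho-1>0$, and let
\[
K_j(s)=h\,\Gamma(hs+\rho-j)(2\pi ih)^{-(hs+\rho-j)}\qquad(j=0,1).
\]
Note that $h\sigma+\rho-\frac12=(d-1)(\sigma-\frac12)+\kappa-2i\theta$. So by \eqref{stirling}, $t^jK_j(\sigma+it)$ also has an expansion of the form \eqref{K}, and $K_j\ll e^{-3|t|}$ for $t\leq1$ since $h\geq1$. Matching the first two terms we get
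\[
K=c_GK_0+c'K_1+J,\qquad c_G\neq0,\qquad J\ll t^{A-3/2}\quad(t\geq1),
\]
and $I(J)\ll|z|^\sigma\delta^{-A}$ by \eqref{trivial}. Put $v_n=(n/qz)^{1/h}$, which has argument $-\delta/h$. Termwise integration and \eqref{mellin} give
\[
I(K_j)=\sum_{n=1}^\infty\overline{a_G(n)}\,v_n^{\rho-j}e(-hv_n).
\]
For $j=0$ this is the series in the statement. For $j=1$ we use
\[
|e(-hv_n)|=e^{-2\pi h|v_n|\sin(\delta/h)}\leq e^{-4\delta|v_n|}\ll(\delta|v_n|)^{-A},
\]
and obtain $I(K_1)\ll\delta^{-A}\sum|a_G(n)||v_n|^{-h\sigma}\ll|z|^\sigma\delta^{-A}$.
\end{proof}

The next lemma says that $H$ behaves as if it had degree 2, internal shift $\theta_F$ and conductor $q_FD^2$.

\begin{lem}
\label{lem:2}
Let $F$ and $D$ be as in the Theorem. There is a constant $c_H$ such that, for $|z|$ small enough and $0<\delta\leq\pi/4$,
\[
\Phi_H(z)=c_H\sum_{n=1}^\infty\overline{a(n)}\,e\Big(\frac{\ell n}{D}\Big)V_F\Big(\frac{n}{q_FD^2z}\Big)+O\big(|z|^{3/4}\delta^{-\kappa-1/4}+|z|^{-\ep}\big).
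\]
\end{lem}

\begin{proof}
Write $q=q_F$, $\rho=\rho_F=\kappa-2i\theta_F$ and $k=\kappa+1+\rho$. The functions
\[
f(z)=\sum_{n=1}^\infty a(n)n^\kappa e(nz),\qquad g(w)=c_F\sum_{n=1}^\infty\overline{a(n)}\Big(\frac nq\Big)^\rho e\Big(-\frac{nw}{q}\Big)
\]
have periods $1$ and $q$, respectively, and Lemma \ref{lem:1}(ii) for $F$ reads
\begin{equation}
\label{modular}
f(z)=z^{-k}g(1/z)+|z|^{-\kappa-1}\,O\big(|z|^{5/4}\delta^{-\kappa-1/4}+|z|^{-\ep}\big).
\end{equation}
Consider the three points
\[
z'=\frac{D^2z}{1-D(D-1)z},\qquad z_1=\frac1D+z,\qquad z_2=1+z'.
\]
Since $D-1=q\ell$, they satisfy
\begin{equation}
\label{points}
\frac1{z_1}=\frac1{z_2}+q\ell,\qquad \frac{z_2}{z_1}=\frac{z'}{Dz},\qquad \frac1{z'}=\frac1{D^2z}-\frac{q\ell}{D}.
\end{equation}
By periodicity, $g(1/z_1)=g(1/z_2)$ and $f(z_2)=f(z')$. Both $z_1$ and $z_2$ have modulus $\asymp1$ and argument $\asymp|z|\delta$, so \eqref{modular} at these two points gives
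\[
f(z_1)=(z_2/z_1)^kf(z')+O\big((|z|\delta)^{-\kappa-1/4}\big).
\]
Next apply \eqref{modular} at $z'$, which has modulus $\asymp|z|$ and argument $\asymp\delta$. By the second identity in \eqref{points},
\[
\Phi_H(z)=z^{\kappa+1}f(z_1)=D^{-k}z^{-\rho}g(1/z')+O\big(|z|^{3/4}\delta^{-\kappa-1/4}+|z|^{-\ep}\big).
\]
As $V_F(w)=w^\rho e(-w)$, the third identity in \eqref{points} turns this into the assertion, with $c_H=c_FD^{2\rho-k}$.
\end{proof}

The last lemma is a weak form of Lemmas 1 and 3 of \cite{KP-I}. We derive it by multiplying together the familiar formulae for prime moduli.

\begin{lem}
\label{lem:3}
Let $F$ and $D$ be as in the Theorem.

{\rm (i)} If $(b,D)=1$, then every $\chi\,(\bmod\,D)$ occurs with a non-zero coefficient in the character expansion of $n\mapsto e(bn/D)$ on the reduced classes.

{\rm (ii)} There are constants $B(\chi,m)$, with $B(\chi,m_\chi)\neq0$, such that for $\sigma>1$
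\[
H(s)=\sum_{\chi\,(\bmod D)}\ \sum_{m\mid m_\chi}\frac{B(\chi,m)}{m^s}F^{\chi^*}(s).
\]
\end{lem}

\begin{proof}
Let $\mathbf 1_p(n)$ be $1$ if $p\nmid n$ and $0$ otherwise. For a prime $p\nmid b$ and every integer $n$,
\[
(p-1)\,e(bn/p)=\sum_{\substack{\chi\,(\bmod p)\\ \chi\neq\chi_0}}\tau(\overline{\chi})\chi(b)\chi(n)-\big(p\mathbf 1_p(n)-p+1\big),
\]
where the Gauss sums $\tau(\overline{\chi})$ have modulus $\sqrt p$. This is trivial for $p\mid n$, and follows from orthogonality for $p\nmid n$. Write $b/D\equiv\sum_{p\mid D}b_p/p\ (\bmod\,1)$ with $p\nmid b_p$, and multiply the corresponding identities. We obtain
\begin{equation}
\label{expansion}
e(bn/D)=\sum_{\chi\,(\bmod D)}\beta_b(\chi)\chi^*(n)\prod_{p\mid D/f_\chi}\big(p\mathbf 1_p(n)-p+1\big),\qquad\beta_b(\chi)\neq0.
\end{equation}
The product equals 1 when $(n,D)=1$, which proves (i).

Let $p\mid D$, and let $\psi$ be bounded and completely multiplicative. Twisting the splitting identity by $\psi$, we see that inserting $\mathbf 1_p(n)$ in $\sum a(n)\psi(n)n^{-s}$ multiplies this series by $E_p(\psi(p)p^{-s})$. Since $\psi\mathbf 1_p$ is again completely multiplicative, the step can be repeated with other primes. Hence \eqref{expansion} with $b=1$ gives
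\[
H(s)=\sum_{\chi\,(\bmod D)}\beta_1(\chi)F^{\chi^*}(s)\prod_{p\mid D/f_\chi}\Big(pE_p\big(\chi^*(p)p^{-s}\big)-p+1\Big).
\]
Here $\chi^*(p)\neq0$ because $D$ is square-free. So each factor has degree exactly 2 in $p^{-s}$, and (ii) follows.
\end{proof}

\section{Proof of the Theorem}

We abbreviate the suffix $F^{\chi^*}$ to $\chi$. It suffices to prove that the triple $(d_\chi,\theta_\chi,m_\chi q_\chi)$ does not depend on $\chi$, since for $\chi_0$ it equals $(2,\theta_F,q_FD^2)$. We start from the identity
\begin{equation}
\label{main}
\Phi_H(z)=\sum_{\chi\,(\bmod D)}\ \sum_{m\mid m_\chi}\frac{B(\chi,m)}{m}\,\Phi_\chi(mz),
\end{equation}
which restates Lemma \ref{lem:3}(ii).

\smallskip
Choose a twist of largest degree, and let $d,\theta,h,\rho,V$ be its data. Then $d\geq2$ and $R:=\Re\rho>0$, and the set
\[
X=\{\chi\,(\bmod\,D):\ d_\chi=d,\ \theta_\chi=\theta\}
\]
is not empty. We let $z$ tend to $0$ along the curve
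\[
z=(u-i)^{-h},\qquad u\to+\infty,
\]
which is a horocycle when $d=2$. On it $|z|\asymp u^{-h}$, $\delta\asymp u^{-1}$, and $|V(x/z)|\asymp u^R$ for each fixed $x>0$. Define, whenever the limit exists,
\[
\M_x(\phi)=\lim_{U\to\infty}\frac1{\log U}\int_U^{U^2}\frac{\phi(z)}{V(x/z)}\,\frac{du}{u}.
\]
Clearly $\M_x(\phi)=0$ if $\phi(z)=o(u^R)$. Moreover, if $G\in\Ss$ has degree $d$, $L>0$, and $b(n)$ grows at most polynomially, then
\begin{equation}
\label{orth}
\M_x\Big(\sum_{n=1}^\infty b(n)V_G\Big(\frac{n}{Lz}\Big)\Big)=
\begin{cases}
b(Lx)&\text{if }\theta_G=\theta,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, with $y=n/L$, $\xi=h(y^{1/h}-x^{1/h})$ and $\tau=2(\theta-\theta_G)$ we have
\[
\frac{V_G(y/z)}{V(x/z)}=y^{\rho_G/h}x^{-\rho/h}e^{-2\pi\xi}\,(u-i)^{i\tau}e(-\xi u).
\]
The factor $e^{-2\pi\xi}$ makes the sum over $n$ converge uniformly in $u$, so the mean may be taken term by term. If $\xi=\tau=0$ the quotient equals $1$. Otherwise its mean is $0$, because $(u-i)^{i\tau}=u^{i\tau}+O(1/u)$ and $\int_U^{U^2}u^{i\tau-1}e(-\xi u)\,du$ stays bounded as $U\to\infty$ (integrate by parts if $\xi\neq0$). This proves \eqref{orth}.

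\smallskip
Now apply $\M_x$ to \eqref{main}. On the right, the terms with $d_\chi<d$ are $o(u^R)$ by Lemma \ref{lem:1}(i) with $\eta=h$. For $d_\chi=d$ the error in Lemma \ref{lem:1}(ii) is $O(u^{R-1}+u^{h\ep})=o(u^R)$, and \eqref{orth} applies to the main term with $L=mq_\chi$. On the left, the error in Lemma \ref{lem:2} is $O(u^{R-d/4}+u^{h\ep})=o(u^R)$. If $d>2$ the main term there tends to $0$, since $-\Im(1/z)\asymp u^{d-2}$. If $d=2$ it is covered by \eqref{orth} with $L=q_FD^2$. Thus for every $x>0$
\begin{equation}
\label{coeff}
C\,\overline{a(q_FD^2x)}\,e(\ell q_FDx)=\sum_{\chi\in X}\ \sum_{m\mid m_\chi}C(\chi,m)\,\overline{a_\chi(mq_\chi x)},
\end{equation}
where $C(\chi,m)=c_\chi B(\chi,m)/m$, while $C=c_H$ if $\chi_0\in X$ and $C=0$ otherwise. In particular $C(\chi,m_\chi)\neq0$.

\smallskip
Let $N$ be the largest of the numbers $mq_\chi$ with $\chi\in X$ and $m\mid m_\chi$. Note that $q_FD^2$ is one of these numbers if $C\neq0$. The maximum can be attained only with $m=m_\chi$, so the set
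\[
Y=\{\chi\in X:\ m_\chi q_\chi=N\}
\]
is not empty. Let $M$ be the product of the reduced denominators of those ratios $mq_\chi/N$ which are rational, and take $x=\nu/N$ with $\nu\in\NN$ and $(\nu,DM)=1$. All the ratios lie in $(0,1]$, so $mq_\chi x$ is an integer only if $mq_\chi=N$. Hence \eqref{coeff} becomes
\[
C'\,\overline{a(\nu)}\,e(\ell\nu/D)=\overline{a(\nu)}\sum_{\chi\in Y}C(\chi,m_\chi)\overline{\chi(\nu)},
\]
where $C'=C$ if $\chi_0\in Y$ and $C'=0$ otherwise. By saturation, each reduced class contains such a $\nu$ with $a(\nu)\neq0$. Therefore
\[
C'e(\ell n/D)=\sum_{\chi\in Y}C(\chi,m_\chi)\overline{\chi(n)}\qquad\text{for all }(n,D)=1.
\]
Since characters are linearly independent, the right hand side is not identically zero, and so $C'\neq0$. By Lemma \ref{lem:3}(i), every character $(\bmod\,D)$ then occurs on the left, and hence on the right. Thus $Y$ contains all the characters, that is, $(d_\chi,\theta_\chi,m_\chi q_\chi)=(d,\theta,N)$ for every $\chi\,(\bmod\,D)$. This proves the Theorem. \qed

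\end{document}
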